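# Auslander-Reiten Orbits and Components in Monomorphism Categories

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $\mathcal S(Q,\Lambda)$ be the monomorphism category of a connected acyclic quiver $Q$ over an artin algebra $\Lambda$. The Ringel-Schmidmeier formula $\tau_{\mathcal S}=\operatorname{Mimo}\tau_\Lambda\operatorname{Cok}$ holds for every $Q$, and we determine how its iterates behave. Let $\Lambda$ be commutative uniserial of length at least $3$. Then $\tau_{\mathcal S}$ has finite order exactly when $Q$ is Dynkin, and we compute this order. For Euclidean $Q$, each orbit is bounded or grows linearly. For wild $Q$, each orbit grows like the powers of the spectral radius of the Coxeter transformation, and every stable Auslander-Reiten component has the form $\mathbb ZA_\infty$. The last assertion holds for a large class of self-injective algebras.

2020 Mathematics Subject Classification: *Primary 16G70, Secondary 16G20, 18G80*

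Keywords: *monomorphism categories, Coxeter transformation, stable components*

&nbsp;

Let $\Lambda$ be an artin algebra and $Q$ a finite connected quiver without oriented cycles. The *monomorphism category* $\mathcal S=\mathcal S(Q,\Lambda)$ consists of the representations $X$ of $Q$ in $\operatorname{mod}\Lambda$ for which all the maps
$$X_{\mathrm{in},w}\colon\bigoplus_{\alpha\colon v\to w}X_v\longrightarrow X_w$$
are injective. If $Q$ is a single arrow, this is the submodule category. For that case Ringel and Schmidmeier [RS, 5.1 and 6.5] proved
$$\tau_{\mathcal S}(X)\cong\operatorname{Mimo}\tau_\Lambda\operatorname{Cok}(X),$$
and deduced that $\tau_{\mathcal S}^6X\cong X$ if $\Lambda$ is commutative uniserial. Their formula is one of the tools in Schlegel's recent solution of the Birkhoff problem [Sch].

We first prove the formula for all $Q$ and all $\Lambda$ (Theorem 1.2). Our main concern is what takes the place of the relation $\tau_{\mathcal S}^6X\cong X$. Let $\Phi$ be the Coxeter transformation of $Q$, let $\rho$ be its spectral radius, and write $\ell$ for the length. For the rings $\mathbb Z/p^n$ and $K[T]/(T^n)$, the answer is contained in the following summary of Theorems 3.4, 4.1 and 6.3.

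**Theorem.** *Let $\Lambda$ be commutative uniserial of length at least $3$, and let $X\in\mathcal S$ be indecomposable and nonprojective.*

1. *If $Q$ is Dynkin, then $\tau_{\mathcal S}$, as a functor on the stable category, has the same order $r$ as $-\Phi$.*
2. *If $Q$ is Euclidean, then $\ell(\tau_{\mathcal S}^mX)$ is either bounded or grows linearly in $|m|$. Each stable Auslander-Reiten component is a tube or has the form $\mathbb ZA_\infty$.*
3. *If $Q$ is wild, there is $c>0$ with $c^{-1}\rho^{|m|}\le\ell(\tau_{\mathcal S}^mX)\le c\,\rho^{|m|}$ for all $m\in\mathbb Z$. Each stable Auslander-Reiten component has the form $\mathbb ZA_\infty$.*

The values of $r$ are as follows, for any orientation.

| $Q$ | $A_1$ | $A_q$, $q$ even | $A_q$, $q\ge3$ odd | $D_q$, $q$ even | $D_q$, $q$ odd | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $r$ | $1$ | $2q+2$ | $q+1$ | $q-1$ | $2q-2$ | $12$ | $9$ | $15$ |

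Much of this extends to self-injective algebras $\Lambda$ whose indecomposable projective modules have at least three composition factors. If $Q$ is not Dynkin, each stable component is a tube, has the form $\mathbb ZA_\infty$, or is built on a finite star with three arms (Proposition 6.1). For wild $Q$ only $\mathbb ZA_\infty$ occurs, provided the syzygies of the simple $\Lambda$-modules grow more slowly than $\rho^m$ (Theorem 6.3). This growth condition is automatic for blocks of group algebras, and for every $\Lambda$ once $\rho>\ell(\Lambda)$.

The closest earlier results concern type $A$. Xiong, Zhang and Zhang [XZZ] extended the formula and the periodicity on objects to linearly oriented $A_q$. Luo and Zhu [LZhu] treated $A_2$ over exact categories, and list other quivers as a direction for further work. Luo and Schmidmeier [LS] proved a periodicity of reflections in type $A_3$. We refer to [Kv] for a survey. An analogue of the formula for pro-species was announced in [GKKP1]. The periodicity in the Dynkin case rests on the fractional Calabi-Yau property of Dynkin quivers; see [MY] for fields, and [GS], [Sa] for Coxeter and Serre functors with general coefficients. Thus our principal contribution lies in the non-Dynkin case. There Ringel and Zhang [RZ] described $\mathcal S(Q,K[T]/(T^2))$. It has a stable component of type $\mathbb ZQ$, so our hypothesis on the length cannot be dropped.

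*Notation:* Let $k$ be a commutative local artinian ring with residue field $\kappa$, and let $\Lambda$ be an artin $k$-algebra with duality $D$. Lengths $\ell$ and unadorned tensor products are taken over $k$. Maps are composed from right to left. The quiver $Q$ has $q$ vertices. We put
$$A=kQ,\qquad A^*=\operatorname{Hom}_k(A,k),\qquad P_v=Ae_v,\qquad I_v=A^*e_v,\qquad \Gamma=A\otimes\Lambda,$$
and identify $\Gamma$-modules with representations of $Q$ in $\operatorname{mod}\Lambda$. Thus $(P_v\otimes U)_w$ consists of one copy of $U$ for each path from $v$ to $w$. Nakayama functors are denoted by $\nu$. For the algebra $\kappa Q$ we write $\tau_Q$ and $\nu_Q$, and $\Phi$ is defined by $\Phi\,\underline{\dim}\,P=-\underline{\dim}\,\nu_QP$ for $P$ projective. The terminology is that of [ARS] and [H].

## 1. The Formula for the Translation

We recall the construction Mimo, define Cok for an arbitrary quiver, and obtain the formula from a factorization of the Nakayama functor of $\Gamma$.

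A representation $Y$ is called *reduced* if no $Y_v$ has a nonzero injective direct summand. We write $\overline Y$ for the representation defined by $Y$ in the category $\overline{\operatorname{mod}}\,\Lambda$ of modules modulo injectives. The following facts are known.

**Lemma 1.1.** (Approximations in $\mathcal S$)

1. [LZ], [Kv, Section 2], [GKKP2] *The subcategory $\mathcal S$ is functorially finite in $\operatorname{mod}\Gamma$ and closed under extensions and submodules. It has Auslander-Reiten sequences. Its projective objects are the projective $\Gamma$-modules. Its relatively injective objects are the sums of objects $P_v\otimes J$ with $J$ injective.*
2. [LZ], [GKKP2] *Let $Y\in\operatorname{mod}\Gamma$, and let $J_v$ be an injective envelope of $\operatorname{Ker}Y_{\mathrm{in},v}$. The minimal right $\mathcal S$-approximation of $Y$ occurs in an exact sequence*
$$0\to\bigoplus_vP_v\otimes J_v\to\operatorname{Mimo}Y\to Y\to0.$$
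3. [GKKP2] *If $X\in\mathcal S$ is indecomposable and not relatively injective, then $X\cong\operatorname{Mimo}Y$ for every reduced $Y$ with $\overline Y\cong\overline X$.*
4. [Kl, Section 2] *If $X\in\mathcal S$ is indecomposable and not projective, then the minimal right $\mathcal S$-approximation of $\tau_\Gamma X$ is the direct sum of $\tau_{\mathcal S}X$ and a relatively injective object.* ✓

Every representation $Y$ has the standard resolution
$$0\to\bigoplus_{\alpha\colon v\to w}P_w\otimes Y_v\to\bigoplus_vP_v\otimes Y_v\to Y\to0.\tag{1}$$

*Definition:* Put $\operatorname{Cok}Y=A^*\otimes_AY$. This is the relative Nakayama functor of [GKKP1]. By (1), it is the cokernel of the induced map $\bigoplus_\alpha I_w\otimes Y_v\to\bigoplus_vI_v\otimes Y_v$. For a single arrow it sends $(f\colon U\to V)$ to $(V\to\operatorname{Cok}f)$.

**Theorem 1.2.** (The translation for an arbitrary quiver) *For each indecomposable nonprojective $X\in\mathcal S(Q,\Lambda)$,*
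$$\tau_{\mathcal S}(X)\cong\operatorname{Mimo}\tau_\Lambda\operatorname{Cok}(X).$$

Here $\tau_\Lambda$ is applied to the modules and maps of $\operatorname{Cok}X$. The result is a representation in $\overline{\operatorname{mod}}\,\Lambda$, and Mimo is applied to any reduced lift of it.

*Proof:* Since $A$ is free over $k$, we have $D\Gamma\cong A^*\otimes D\Lambda$ as bimodules. Hence
$$\nu_\Gamma\cong\nu_\Lambda\operatorname{Cok},\tag{2}$$
where $\nu_\Lambda$ acts vertex by vertex.

Let $P'\to P\to X\to0$ be a minimal projective presentation. The sequence
$$\operatorname{Cok}P'\to\operatorname{Cok}P\to\operatorname{Cok}X\to0$$
is exact. As $\operatorname{Cok}(P_v\otimes U)=I_v\otimes U$, it is a projective presentation over $\Lambda$ at each vertex, and each arrow gives a morphism of presentations. Modulo injectives, the functor $\tau_\Lambda$ can be computed from any such presentations. By (2), the kernel $\tau_\Gamma X$ of $\nu_\Gamma P'\to\nu_\Gamma P$ therefore satisfies $\overline{\tau_\Gamma X}\cong\tau_\Lambda\operatorname{Cok}X$.

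Parts 1, 2 and 4 of Lemma 1.1 give $\overline{\tau_{\mathcal S}X}\cong\overline{\tau_\Gamma X}$. Now apply part 3 to $\tau_{\mathcal S}X$. ✓

*Example.* Let $Q$ consist of $a$ arrows $1\to2$, let $\Lambda=\mathbb Z/p^n$ with $n\ge2$, and let $X_1=0$, $X_2=\mathbb Z/p$. Then $\operatorname{Cok}X=I_2\otimes\mathbb Z/p$. So $\tau_{\mathcal S}X$ consists of $a$ independent embeddings of $(\mathbb Z/p)^a$ into $\mathbb Z/p\oplus\Lambda^{a^2-1}$.

## 2. The Stable Category

From now on $\Lambda$ is self-injective. In order to iterate the formula, we express it by a complex of bimodules.

The algebra $\Gamma$ is Gorenstein, and $\mathcal S$ is the category of Gorenstein projective $\Gamma$-modules ([LZ], [Kv, Section 2]). By [B], the stable category $\mathcal T$ of $\mathcal S$ is the quotient of $D^b(\operatorname{mod}\Gamma)$ by the perfect complexes. So every $\Gamma$-module $Y$ is an object of $\mathcal T$, and $\mathcal T(X,Y[1])=\operatorname{Ext}^1_\Gamma(X,Y)$ for $X\in\mathcal S$. We have $Y\cong\operatorname{Mimo}Y$ in $\mathcal T$. By (1), $Y$ vanishes in $\mathcal T$ if all $Y_v$ are projective.

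Put $\mathcal C=\underline{\operatorname{mod}}\,\Lambda$. Evaluation at $v$ is a triangle functor $\mathcal T\to\mathcal C$ with left adjoint $P_v\otimes-$. The Auslander-Reiten quiver of $\mathcal T$ is the stable Auslander-Reiten quiver of $\mathcal S$.

Choose a finite resolution $W\to A^*$ by finitely generated projective $A$-$A$-bimodules. One is obtained by tensoring $A^*$ on both sides with the standard bimodule resolution of $A$. The functors $W\otimes_A-$ and $\nu_\Lambda$ commute, and they preserve acyclic complexes and perfect complexes. So they define a triangle functor
$$\tau=\nu_\Lambda(W\otimes_A-)[-2]\colon\ \mathcal T\to\mathcal T.$$

**Lemma 2.1.** (The translation as a functor) *The functor $\tau$ is an equivalence and $\tau[1]$ is a Serre functor. For $X\in\mathcal S$ indecomposable nonprojective, $\tau X\cong\tau_\Gamma X\cong\tau_{\mathcal S}X$ in $\mathcal T$.*

*Proof:* The higher homology of $W\otimes_AX$ vanishes for $X$ projective. Each $X\in\mathcal S$ is an arbitrarily high syzygy and $W$ is bounded, so by dimension shifting it vanishes for all $X\in\mathcal S$. With (2) this gives $\tau X\cong(\nu_\Gamma X)[-2]$.

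In the exact sequence $0\to\tau_\Gamma X\to\nu_\Gamma P'\to\nu_\Gamma P\to\nu_\Gamma X\to0$, the two middle terms vanish in $\mathcal T$. Hence $\tau X\cong\tau_\Gamma X$, naturally in $X$. The Auslander-Reiten formula now reads $\mathcal T(Y,\tau X[1])\cong D\mathcal T(X,Y)$. So $\tau[1]$ is a right Serre functor, and such a functor is fully faithful [RV, I.1]. By Lemma 1.1.4 we have $\tau X\cong\tau_{\mathcal S}X$, whence $\tau$ is dense. ✓

For $m\ge0$, let $W^m$ be the $m$-th tensor power of $W$ over $A$.

**Lemma 2.2.** (Powers of $W$) *As a complex of $k$-modules, $e_wW^me_v$ is homotopy equivalent to some $k^a[j]$. Here $(-1)^ja$ is the $w$-th coordinate of $(-\Phi)^m\,\underline{\dim}\,\kappa Qe_v$. Consequently*
$$\big(\tau^m(P_v\otimes U)\big)_w\cong(\nu_\Lambda^mU)^a[j-2m],$$
*naturally in $U\in\mathcal C$.*

*Proof:* The complex $\kappa\otimes W^me_v$ is the image of $\kappa Qe_v$ under the $m$-th power of the derived Nakayama functor. This functor is a selfequivalence of $D^b(\operatorname{mod}\kappa Q)$ which acts as $-\Phi$ on dimension vectors. So the complex is indecomposable in the derived category, and since $\kappa Q$ is hereditary, its cohomology lies in one degree.

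A bounded complex of finitely generated free $k$-modules is homotopy equivalent to one whose differential vanishes modulo the radical of $k$. The assertions follow. ✓

*Definition:* A *position* is a pair $x=(m,v)$ consisting of an integer and a vertex. Put $X_x=(\tau^mX)_v\in\mathcal C$. The functor $X\mapsto X_x$ has the left adjoint $L_x=\tau^{-m}(P_v\otimes-)$. By Serre duality it has the right adjoint $R_x=\tau L_x\mathbb S^{-1}[1]$, where $\mathbb S$ is the Serre functor of $\mathcal C$.

**Lemma 2.3.** (Passing between positions) *For any positions $x,y$, the functors $U\mapsto(L_xU)_y$ and $U\mapsto(R_xU)_y$ send radical maps of $\mathcal C$ to radical maps.*

*Proof:* It suffices to show that each functor $F_m^{v,w}\colon U\mapsto(\tau^m(P_v\otimes U))_w$ is a direct sum of copies of a selfequivalence of $\mathcal C$. For $m\ge0$ this is Lemma 2.2. For $m<0$, the right adjoint of $F_m^{v,w}$ is
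$$U\mapsto(R_{(0,w)}U)_{(-m,v)}=F_{1-m}^{w,v}(\mathbb S^{-1}U)[1].$$
This is a sum of copies of a selfequivalence $G$. Hence $F_m^{v,w}$ is a sum of copies of $G^{-1}$. ✓

## 3. The Growth of Orbits

We attach to each object of $\mathcal T$ a sequence of $\kappa Q$-modules, on which $\tau$ acts through the translation of $\kappa Q$. For $\Lambda=K[T]/(T^2)$ this is the homology functor of [RZ].

Let $S$ be the direct sum of the nonprojective simple $\Lambda$-modules, one from each isomorphism class. Then $\nu_\Lambda S\cong S$. For $X\in\mathcal T$ and $i\in\mathbb Z$ define
$$M^i(X)=\big(\mathcal C(S,X_v[i])\big)_v\in\operatorname{mod}\kappa Q,\qquad\text{and put}\qquad b(m)=\max_{|i|\le m}\ell(\Omega^iS).$$
By $\ell(X)$ we mean the length of the representative of $X$ in $\mathcal S$ which has no nonzero projective summand.

**Lemma 3.1.** (Lengths) *There is a constant $c$ such that for all $X\in\mathcal T$ and all $i$,*
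$$\ell(X)\le c\dim M^0(X)\qquad\text{and}\qquad\dim M^i(X)\le b(|i|)\,\ell(X).$$
*For a reduced representation $Y$ we have $M^0(Y)=\operatorname{Hom}_\Lambda(S,Y)$.*

*Proof:* If a nonzero map from a simple module to $U$ factors through an injective module, then $U$ has a nonzero injective summand. This proves the last assertion.

Write $X=\operatorname{Mimo}Y$ with $Y$ reduced. By Lemma 1.1.2, $\ell(X)$ is at most a constant multiple of $\ell(Y)$. Each $Y_v$ embeds into the injective envelope of its socle, so $\ell(Y)$ is at most a constant multiple of $\dim\operatorname{Hom}_\Lambda(S,Y)$. This gives the first inequality. The second holds because $M^i(X)_v$ is a factor of $\operatorname{Hom}_\Lambda(\Omega^iS,X_v)$. ✓

**Proposition 3.2.** (The effect of the translation) *For $X\in\mathcal T$ and $i\in\mathbb Z$,*
$$M^i(\tau X)\cong\tau_QM^{i-1}(X)\oplus\nu_QM^{i-2}(X).$$

*Proof:* Let $T$ be any exact complex of representations which are projective at each vertex. Its cycles satisfy
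$$M^i(Z^jT)\cong H^{i+j}\operatorname{Hom}_\Lambda(S,T).$$
Take for $T$ a complete projective resolution over $\Gamma$ with $Z^0T=X$, and put $K=\operatorname{Hom}_\Lambda(S,T)$. Then $K$ is a complex of finitely generated projective $\kappa Q$-modules with $H^iK=M^i(X)$.

The complex $\nu_\Gamma T$ is also exact and projective at each vertex, and $\tau X\cong Z^{-2}(\nu_\Gamma T)$ by Lemma 2.1. From (2) and $\nu_\Lambda S\cong S$ we get
$$\operatorname{Hom}_\Lambda(S,\nu_\Gamma T)\cong\operatorname{Hom}_\Lambda(S,A^*\otimes_AT)\cong A^*\otimes_AK=\nu_QK.$$
The second isomorphism is the natural map from right to left, which is bijective on the modules $P_v\otimes U$. Hence $M^i(\tau X)\cong H^{i-2}(\nu_QK)$.

As $\kappa Q$ is hereditary, $K$ is the direct sum of projective resolutions of the modules $H^jK$, placed in degrees $j-1$ and $j$. After applying $\nu_Q$, the $j$-th summand has cohomology $\tau_QH^jK$ in degree $j-1$ and $\nu_QH^jK$ in degree $j$. ✓

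For an indecomposable $\kappa Q$-module $N$, exactly one of $\tau_QN$ and $\nu_QN$ is nonzero. Call it $\sigma N$. Then $\sigma$ permutes the isomorphism classes of indecomposables, and $\underline{\dim}\,\sigma N=\pm\Phi\,\underline{\dim}\,N$. If $Q$ is not Dynkin and $N$ is projective, then for $m>0$ the module $\sigma^mN$ is preinjective, hence not projective.

We call an object of $\mathcal T$ *induced* if it is a nonzero direct summand of some $P_v\otimes U$.

**Corollary 3.3.** *Suppose that $Q$ is not Dynkin, and let $X\in\mathcal T$.*

1. *The rule $N\mapsto\sigma^mN$ matches the indecomposable summands of the modules $M^i(X)$, $i\in\mathbb Z$, with those of the modules $M^j(\tau^mX)$, $j\in\mathbb Z$. It respects multiplicities, and corresponding degrees satisfy $|j-i-m|\le1$.*
2. *There is at most one integer $m$ for which $\tau^mX$ is induced.*

*Proof:* By Proposition 3.2, each application of $\tau$ raises the degree of a summand by one, or by two if the summand is projective. The latter happens at most once along an orbit. This proves 1.

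If $X$ is induced, then all $M^i(X)$ are projective, and $M^0(X)\ne0$ by Lemma 3.1. By 1, for each $m>0$ some $M^j(\tau^mX)$ is not projective. ✓

We use the following classical results, in which $N$ is an indecomposable $\kappa Q$-module. The norm is the operator norm for the sum of the absolute values of the coordinates. We write $f\asymp g$ if $f/g$ lies between two positive constants for all $m\in\mathbb Z$.

**(E)** Let $Q$ be Euclidean, with null root $\delta$. There is $e\ge1$ such that $\Phi^ex=x+\partial(x)\delta$. Here $\partial$ is a $\Phi$-invariant linear form which vanishes on $\underline{\dim}\,N$ exactly when $N$ is regular [DR]. Hence $\|\Phi^m\|\asymp1+|m|$, and $\dim\sigma^mN\asymp1+|m|$ if $N$ is not regular. For regular $N$ we have $\dim\sigma^mN\le c\dim N$, with $c$ depending only on $Q$.

**(W)** Let $Q$ be wild. Then $\rho>1$ is a simple eigenvalue of $\Phi$ and of $\Phi^{-1}$, and their other eigenvalues have smaller modulus [R2]. If $N$ is not preprojective, then $\rho^{-m}\dim\tau_Q^mN$ has a positive limit for $m\to\infty$, and dually for $\tau_Q^{-m}N$ ([PT], [Ke, Section 3]). This holds over any field, since $\tau_Q$ commutes with field extensions. Hence $\|\Phi^m\|\asymp\rho^{|m|}$, and $\dim\sigma^mN\asymp\rho^{|m|}$ for every $N$.

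**Theorem 3.4.** (Growth of orbits) *Let $\Lambda$ be self-injective and $X\in\mathcal T$ indecomposable.*

1. *If $Q$ is wild, there is $c>0$ such that for all $m\in\mathbb Z$,*
$$\frac{\rho^{|m|}}{c\,b(|m|+1)}\ \le\ \ell(\tau^mX)\ \le\ c\,b(|m|+1)\,\rho^{|m|}.$$
2. *Suppose that $Q$ is Euclidean and $b$ is bounded. If all $M^i(X)$ are regular, then $\ell(\tau^mX)$ is bounded. Otherwise $\ell(\tau^mX)\asymp1+|m|$.*

*Proof:* Lemma 3.1 and Corollary 3.3 give
$$\ell(\tau^mX)\le c\,\|\Phi^m\|\sum_{|i+m|\le1}\dim M^i(X)\le3c\,\|\Phi^m\|\,b(|m|+1)\,\ell(X).$$
If $Q$ is Euclidean and all $M^i(X)$ are regular, then by (E) the factor $\|\Phi^m\|$ may be replaced by a constant.

In the other direction, each indecomposable summand $N$ of $M^i(X)$ satisfies
$$\dim\sigma^mN\le b(|m|+|i|+1)\,\ell(\tau^mX).$$
In the wild case take any summand of $M^0(X)\neq0$ and use (W). In the Euclidean case take a summand which is not regular, if there is one, and use (E). ✓

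*Remark:* The function $b$ is bounded if $\Lambda$ is representation finite or periodic. It grows at most polynomially for group algebras of finite groups. For all these algebras and wild $Q$, we obtain $\lim_{|m|\to\infty}\ell(\tau^mX)^{1/|m|}=\rho$. In general $b(m)\le\ell(\Lambda)^{m+1}$.

## 4. Periodicity over Uniserial Rings

We can now decide for which quivers the periodicity theorem of [RS] has an analogue.

**Theorem 4.1.** (The order of the translation) *Let $\Lambda$ be commutative uniserial of length $n\ge2$.*

1. *Let $Q$ be Dynkin and let $r$ be the order of $-\Phi$. Then $\tau^r$ is isomorphic to the identity functor of $\mathcal T$. If $n\ge3$ and $\tau^mX\cong X$ for all $X$, then $r$ divides $m$.*
2. *If $Q$ is Euclidean, there are indecomposable objects in $\mathcal T$ which are not $\tau$-periodic. If $\Lambda$ is finite, then $X$ is $\tau$-periodic if and only if all $M^i(X)$ are regular.*
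3. *If $Q$ is wild, no indecomposable object of $\mathcal T$ is $\tau$-periodic.*

*Proof:* The function $b$ is bounded, so 2 and 3 follow from Theorem 3.4 and Corollary 3.3.2. For 2, note that a finite ring has only finitely many modules of each length, so a bounded orbit is finite.

For 1 we take $k=\Lambda$. Then $\nu_\Lambda$ is isomorphic to the identity and $\tau^r\cong(W^r\otimes_A-)[-2r]$.

*Step 1: The functor $[2]$ is isomorphic to the identity.* This is the hypersurface argument of [E]. By [Hu], we have $\Lambda=V/(z)$ for a discrete valuation ring $V$. For $X\in\mathcal S$ choose an exact sequence $0\to F_1\to F_0\to X\to0$ of $VQ$-modules, with $F_0$ finitely generated projective. Multiplication by $z$ and the snake lemma give an exact sequence
$$0\to X\to F_1/zF_1\to F_0/zF_0\to X\to0.$$
The middle terms are free over $\Lambda$ at each vertex. So the sequence defines an isomorphism $X\to X[2]$ in $\mathcal T$. It is natural, since homomorphisms lift to the chosen sequences.

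*Step 2: There is an even $j$ such that $\kappa\otimes W^re_v\cong\kappa Qe_v[j]$ for all $v$.* The left side is indecomposable in $D^b(\operatorname{mod}\kappa Q)$ and has the dimension vector of $\kappa Qe_v$. By Gabriel's theorem it is $\kappa Qe_v[j_v]$ with $j_v$ even. An arrow $v\to w$ gives a nonzero map $\kappa Qe_w\to\kappa Qe_v$, and an equivalence keeps it nonzero. Hence $j_v=j_w$. As $Q$ is connected, all $j_v$ agree.

*Step 3: The complex $W^r[-j]$ is quasi-isomorphic to the bimodule $A$.* By Step 2 and the proof of Lemma 2.2, this complex is homotopy equivalent over $k$ to a free module in degree $0$. So its cohomology is a single $k$-free bimodule $B$, and $\kappa\otimes Be_v\cong\kappa Qe_v$.

Lift a generator of $\kappa\otimes Be_v$ to $\beta_v\in e_vBe_v$. By Nakayama's lemma and a comparison of ranks, the map $Ae_v\to Be_v$, $a\mapsto a\beta_v$, is bijective. Since $Q$ is a tree, an arrow $\alpha\colon v\to w$ satisfies
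$$\beta_w\alpha=\lambda_\alpha\,\alpha\beta_v\qquad\text{for some }\lambda_\alpha\in k.$$
As in Step 2, right multiplication by $\alpha$ is nonzero on $\kappa\otimes Be_w$, so $\lambda_\alpha$ is a unit. Using again that $Q$ is a tree, we rescale the $\beta_v$ so that all $\lambda_\alpha=1$. Then $a\mapsto a\sum_v\beta_v$ is a bimodule isomorphism $A\to B$.

*Step 4: Conclusion.* As $W^r[-j]$ is a bounded complex of projective bimodules, there is a quasi-isomorphism $W^r[-j]\to A$. It is a homotopy equivalence of complexes of right $A$-modules. Hence $\tau^r\cong[j-2r]$, and this is the identity by Step 1.

Finally let $n\ge3$, so that $\kappa[1]\not\cong\kappa$ in $\mathcal C$. Suppose that $m>0$ and that $\tau^m$ fixes all the objects $P_v\otimes\kappa$. By Lemma 2.2, $(-\Phi)^m$ fixes the dimension vectors of all projective $\kappa Q$-modules. Thus $(-\Phi)^m=1$. ✓

The eigenvalues of $\Phi$ are $\exp(2\pi i\,m_j/h)$, where $h$ is the Coxeter number and the $m_j$ are the exponents. This gives the table in the introduction.

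*Example.* Let $Q$ be of type $D_4$ with all arrows pointing to the center, and let $\Lambda=\mathbb Z/p^n$. The objects are the finite abelian groups annihilated by $p^n$, with three subgroups whose sum is direct. Every indecomposable nonprojective object satisfies $\tau_{\mathcal S}^3X\cong X$, for every $n$.

## 5. Irreducible Maps

In the last two sections we make the following assumption.

$(*)$ *The quiver $Q$ is not Dynkin, $\Lambda$ is self-injective, and each indecomposable projective $\Lambda$-module has at least three composition factors.*

For regular modules over a hereditary algebra, an irreducible map is injective or surjective, and all its translates are of the same kind. We establish a substitute for this fact in $\mathcal T$.

For $U\in\mathcal C$ let $s(U)$ be the number of indecomposable summands of $U$ in $\mathcal C$, counted with multiplicity. For $X\in\mathcal T$ put
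$$d(X)=\sum_{m=0}^q\sum_vs(X_{(m,v)}).$$
This is positive for $X\neq0$. We write $X\prec Y$ if $d(\tau^mX)<d(\tau^mY)$ for all $m\in\mathbb Z$.

**Proposition 5.1.** (Irreducible maps are monotone) *Assume $(*)$. If $f\colon X\to Y$ is irreducible in $\mathcal T$, then $X\prec Y$ or $Y\prec X$.*

Fix a triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]$, and note that $Z\ne0$. The proof rests on three claims. The first is the triangulated form of a well-known property of irreducible monomorphisms [ARS, V.5].

**Claim 1.** *For each $u\colon Z'\to Z$, either $u$ factors through $g$, or $g$ factors through $u$. For each $u\colon Z\to Z'$, either $u$ factors through $h$, or $h$ factors through $u$.*

*Proof:* Form a triangle $X\xrightarrow{f_1}Y'\xrightarrow{g'}Z'\xrightarrow{hu}X[1]$. There is $f_2\colon Y'\to Y$ with $f=f_2f_1$ and $gf_2=ug'$. If $f_1$ is split monic, then $hu=0$, so $u$ factors through $g$. Otherwise $f_2$ has a section $t$, and $g=ug't$. The second assertion is dual. ✓

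**Claim 2.** *If $g_y$ is not radical for some position $y$, then $s(X_x)\le s(Y_x)$ for all positions $x$. If $h_y$ is not radical for some $y$, then $s(X_x)\ge s(Y_x)$ for all $x$.*

*Proof:* Suppose that $g_y$ is not radical. Let $u\colon U\to Z_x$ be a radical map. Its adjoint $\tilde u\colon L_xU\to Z$ factors through $L_x(u)$, so $\tilde u_y$ is radical by Lemma 2.3. Thus $g$ does not factor through $\tilde u$. By Claim 1, $\tilde u$ factors through $g$. This shows that every radical map into $Z_x$ factors through $g_x$.

Write $g_x$ as the direct sum of an isomorphism $Z'\to Z'$ and a radical map $g''\colon Y''\to Z''$. The maps which factor through $g''$ are exactly the radical maps into $Z''$. So the right minimal version of $g''$ is the direct sum $E\to Z''$ of the sink maps in $\mathcal C$ of the indecomposable summands of $Z''$. Hence, for some $Y_0$,
$$Y_x\cong Z'\oplus E\oplus Y_0\qquad\text{and}\qquad X_x\cong\tau_\Lambda Z''\oplus Y_0.$$

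If the middle term of an Auslander-Reiten sequence in $\operatorname{mod}\Lambda$ has an indecomposable projective summand $P$, then it is $P\oplus\operatorname{Rad}P/\operatorname{Soc}P$ [ARS, V.5.5]. By $(*)$ the second summand is a nonzero proper factor of the indecomposable module $\operatorname{Rad}P$, so it is not projective. Therefore no sink map in $\mathcal C$ starts at zero. It follows that $s(E)\ge s(Z'')$, and so $s(Y_x)\ge s(X_x)$.

The second assertion is dual, with $R_x$ in place of $L_x$. ✓

**Claim 3.** *Among any $q+1$ consecutive integers there is an $m$ such that $Z_{(m,v)}\ne0$ for at least two vertices $v$.*

*Proof:* Suppose not. Replacing $Z$ by a translate, we may assume that the integers are $0,\dots,q$. Let $N$ be an indecomposable summand of $M^0(Z)$. By Corollary 3.3, each of $N,\sigma N,\dots,\sigma^qN$ is supported at one vertex, hence is simple. Two of them are isomorphic. So the $\sigma$-orbit of $N$ is finite and consists of simple modules. Being finite, it contains no projective module. Thus $\operatorname{Ext}^1(N',\sigma N')\ne0$ for each $N'$ in the orbit. This yields an oriented cycle in $Q$, a contradiction. ✓

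*Proof of Proposition 5.1:* Suppose that $Z$ is nonzero at $x=(m,v)$ and at $y=(m,w)$, where $v\ne w$. We may assume that there is no path from $v$ to $w$. There are two cases.

(a) If $g_x$ is split epic, then $g_x$ is not radical and $s(X_x)<s(Y_x)$.

(b) Otherwise the counit $L_xZ_x\to Z$ does not factor through $g$. By Claim 1, $g$ factors through $L_xZ_x$. This object vanishes at $y$, so $g_y=0$. Then $h_y$ is split monic, hence not radical, and $s(X_y)>s(Y_y)$.

By Claim 3, one of these cases occurs in every interval of $q+1$ values of $m$. If (a) occurs at all, then Claim 2 gives $s(X_z)\le s(Y_z)$ for all positions $z$. So (b) never occurs, each interval contains a strict inequality, and $X\prec Y$. In the same way, (b) leads to $Y\prec X$. ✓

The alternative between (a) and (b) resembles the description of irreducible maps of complexes in [GM].

## 6. The Stable Components

We first bound the number of middle terms by comparing their sizes. This part follows the pattern of Ringel's argument for hereditary algebras ([R1], [ARS, VIII.4]); see also [GZ] for self-injective algebras. The remaining case of three middle terms is then excluded by means of the modules $M^i$.

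For $C\in\mathcal T$ indecomposable, write the Auslander-Reiten triangle as $\tau C\to E(C)\to C\to\tau C[1]$.

**Proposition 6.1.** (The possible shapes) *Assume $(*)$. Each component of the Auslander-Reiten quiver of $\mathcal T$ is of one of the following kinds.*

1. *It is $\mathbb ZA_\infty$ or a tube $\mathbb ZA_\infty/\langle\tau^t\rangle$, with trivial valuation.*
2. *It consists of the $\tau$-orbits of finitely many objects $B_{a,l}$, where $a=1,2,3$ and $0\le l\le l_a$, with $l_a\ge1$. The three objects $B_{a,0}$ are equal to one object $C$. Putting $B_{a,l_a+1}=0$, we have*
$$E(C)=B_{1,1}\oplus B_{2,1}\oplus B_{3,1},\qquad E(B_{a,l})=\tau B_{a,l-1}\oplus B_{a,l+1}\quad(1\le l\le l_a).$$

*Proof: Step 1.* Let $C$ be indecomposable. If $C$ is not induced, each counit $P_v\otimes C_v\to C$ factors through $E(C)$, so the triangle splits at every vertex. By Corollary 3.3.2,
$$d(\tau^mE(C))=d(\tau^mC)+d(\tau^{m+1}C)\qquad\text{for almost all }m.\tag{3}$$
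In particular $E(C)\ne0$.

*Step 2.* Let $B$ be a nonzero direct summand of $E(C)$, possibly decomposable. The maps $\tau C\to B$ and $B\to C$ are irreducible [H, I.4]. Neither $\tau C\prec C$ nor $C\prec\tau C$ is possible, as there is no strictly monotone sequence of positive integers indexed by $\mathbb Z$. So Proposition 5.1 leaves two cases:

- $B$ is *small*: $B\prec C$ and $B\prec\tau C$.
- $B$ is *large*: $C\prec B$ and $\tau C\prec B$.

By (3), $E(C)$ itself is large. Also by (3), if $E(C)=B\oplus B'$ with both summands nonzero, then exactly one of them is small. If $B$ is indecomposable, then $\tau C$ is a summand of $E(B)$, and it is large there if and only if $B$ is small in $E(C)$.

*Step 3.* A small summand $B$ is indecomposable. Indeed, suppose that $B_1\oplus B_2$ is a summand of $B$, with both $B_i$ indecomposable. Since $\tau C$ is a summand of $E(B_1)$ and of $E(B_2)$, formula (3) gives
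$$2\,d(\tau^{m+1}C)\le d(\tau^mB)+d(\tau^{m+1}B)\qquad\text{for almost all }m.$$
But each term on the right is less than $d(\tau^{m+1}C)$, because $B$ is small.

It follows that there are only three possibilities. The object $E(C)$ is indecomposable and large, or it is the sum of a large and a small indecomposable, or it is the sum of three small indecomposables.

*Step 4.* Suppose that the third possibility occurs for an object $C$ of the component, with summands $B_{a,1}$. Then $E(B_{a,1})$ has the large summand $\tau C$. Its complement $B_{a,2}$ is zero, or small and indecomposable. We continue in this way. The process stops, since $d$ decreases. The resulting orbits are closed under taking neighbors, so we are in case 2.

Otherwise choose $C_1$ in the component with $d(C_1)$ minimal, and let $C_{l+1}$ be the large indecomposable summand of $E(C_l)$. Then
$$E(C_1)=C_2,\qquad E(C_l)=\tau C_{l-1}\oplus C_{l+1}\quad(l\ge2),$$
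and the component consists of the objects $\tau^mC_l$. Starting at $\tau^mC_l$, one can pass to a small middle term exactly $l-1$ times, and one arrives at $\tau^{m+l-1}C_1$. Passing to large middle terms reverses these steps. Hence $\tau^mC_l\cong\tau^{m'}C_{l'}$ if and only if $l=l'$ and $\tau^{m-m'}C_1\cong C_1$. This is case 1. ✓

**Lemma 6.2.** (Summands pass to the middle term) *Assume $(*)$, and let $C\in\mathcal T$ be indecomposable. Each indecomposable summand of $M^i(C)$ is a summand of $M^i(E(C))$ or of $M^{i+1}(E(C))$.*

*Proof:* Represent $C[i]$ by a reduced representation $Y$. Let $Y'\subseteq Y$ be the subrepresentation formed by the $\Lambda$-socles of the $Y_v$. It is reduced as well, so by Lemma 3.1 the map $M^0(Y')\to M^0(Y)=M^i(C)$ is bijective.

Suppose that some $Y_v$ is not semisimple. Then $Y'_v\to Y_v$ is not split epic in $\mathcal C$, so $Y'\to C[i]$ is not split epic in $\mathcal T$. It therefore factors through the sink map $E(C)[i]\to C[i]$. Hence $M^i(E(C))\to M^i(C)$ is split epic.

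Now suppose that all $Y_v$ are semisimple. Then $Y=\bigoplus_jS_j\otimes_{D_j}N_j$, where $S_j$ is simple, $D_j=\operatorname{End}(S_j)^{\mathrm{op}}$, and $N_j$ is a representation of $Q$ over $D_j$. For every $t$ we get
$$M^{i+t}(C)\cong\bigoplus_j\mathcal C(S,S_j[t])\otimes_{D_j}N_j.$$
All the spaces $\mathcal C(S,S_j[t])$ are nonzero, since $\Omega^{-t}S_j$ has nonzero socle and no injective summand. So the same indecomposable $\kappa Q$-modules occur in $M^i(C)$ and in $M^{i+1}(C)$. By $(*)$, the indecomposable modules $\Omega^{-1}S_j$ are not simple. Hence the previous paragraph applies to $C[i+1]$. ✓

**Theorem 6.3.** (The stable components) *Assume $(*)$.*

1. *If $Q$ is wild and $b(m)/\rho^m\to0$, then every stable Auslander-Reiten component of $\mathcal S(Q,\Lambda)$ has the form $\mathbb ZA_\infty$.*
2. *If $Q$ is Euclidean and $b$ is bounded, then every stable Auslander-Reiten component is a tube or has the form $\mathbb ZA_\infty$.*

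*Proof:* In the wild case there are no tubes, by Theorem 3.4. So in both cases it remains to exclude a component as in Proposition 6.1.2. Suppose that there is one.

*Step 1.* For $t\in\mathbb Z$, let $\mathcal F_t$ be the finite set of objects $\tau^eB_{a,l}$ with $2e+l=t$. If $Y\in\mathcal F_t$, the indecomposable summands of $E(Y)$ lie in $\mathcal F_{t+1}$.

Let $N$ be an indecomposable summand of $M^i(C)$, and let $m\ge0$. By Corollary 3.3, $\sigma^{-m}N$ is a summand of $M^j(\tau^{-m}C)$ for some $j$ with $|j-i+m|\le1$. The object $\tau^{-m}C$ lies in $\mathcal F_{-2m}$. Applying Lemma 6.2 exactly $2m$ times, we find $Y\in\mathcal F_0$ and $j'$ with $j\le j'\le j+2m$ such that $\sigma^{-m}N$ is a summand of $M^{j'}(Y)$. Now Lemma 3.1 gives
$$\dim\sigma^{-m}N\le b(m+|i|+1)\cdot\max_{Y\in\mathcal F_0}\ell(Y).\tag{4}$$
If $Q$ is wild, take $i=0$. Then (4) contradicts (W). This proves 1.

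*Step 2.* Let $Q$ be Euclidean. By (4) and (E), all $M^i(C)$ are regular. So $\ell(\tau^mC)$ is bounded, by Theorem 3.4. Since $\ell(E(Y))\le\ell(Y)+\ell(\tau Y)$, induction along the three arms shows that $\ell$ is bounded on the whole component. By the Harada-Sai lemma [ARS, VI.1], there is $t$ such that every composition of $t$ irreducible maps in the component vanishes.

Let $Y$ be indecomposable and not in $\mathcal F_0\cup\dots\cup\mathcal F_{t-1}$. Every map $Y\to C$ can be factored $t$ times through sink maps, so it is zero. Thus only finitely many indecomposable objects have a nonzero map to $C$.

On the other hand, for each $m\in\mathbb Z$ choose a vertex $v$ with $C_{(m,v)}\ne0$ and an indecomposable summand $U$ of $C_{(m,v)}$. The object $\tau^{-m}(P_v\otimes U)$ has the local endomorphism ring $\mathcal C(U,U)$, and by adjunction it has a nonzero map to $C$. For different $m$ these objects are not isomorphic, by Corollary 3.3.2. This contradiction proves 2. ✓

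A commutative uniserial ring of length at least $3$ satisfies the condition on $\Lambda$ in $(*)$, and its function $b$ is bounded. The theorem in the introduction is therefore proved.

*Remark:* Two questions are not settled here. We do not know whether components as in Proposition 6.1.2 can occur when the growth conditions in Theorem 6.3 fail. For Euclidean $Q$ and an infinite commutative uniserial ring, we have not shown that the bounded orbits are finite.
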